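\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restatedmain}{Theorem~\ref{main}}
\newtheorem*{restatedasymptotic}{Theorem~\ref{asymptotic}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\field}{\F_q}
\newcommand{\closure}{\overline{\F}_q}
\newcommand{\LL}{\mathcal L}
\newcommand{\Car}[2]{\Lambda^{(#1)}_{#2}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\series}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{A short proof of Bridy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

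\begin{abstract}
The coefficients of an algebraic power series over a finite field are generated by a finite automaton.
Bridy bounded the size of this automaton asymptotically, and Rowland, Stipulanti, and Yassawi gave an explicit bound.
We prove the explicit bound with one polynomial division, one partial fraction decomposition, and a count of coefficients.
The proof applies to every algebraic power series and lowers the bound slightly.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Christol~\cite{Christol, CKMR}, a power series $F = \sum_{n \geq 0} a(n) x^n$ over $\field$ is a root of a nonzero polynomial $P \in \field[x, y]$ exactly when some finite automaton computes $a(n)$ from the base-$q$ digits of $n$.
One would like to know how many states are needed, in terms of the \emph{height} $h = \deg_x P$ and the \emph{degree} $d = \deg_y P$.
Bridy~\cite{Bridy}, developing an idea of Speyer, derived the bound $(1 + o(1)) q^{h d}$ from the Riemann--Roch theorem.
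Rowland, Stipulanti, and Yassawi~\cite{RSY} then proved an explicit form of this bound without algebraic geometry.

The purpose of this article is to give a simpler proof of their result.
As in~\cite{RSY}, automata read the least significant digit first, and the \emph{minimal} automaton for a sequence is the smallest one whose output is unchanged by leading $0$s.
The bound involves their variant of the Landau function.

\begin{definition*}
Let $\LL(l, m, n)$ be the largest possible lcm of all the parts of three integer partitions whose sums lie in $\{1, \dots, l\}$, $\{1, \dots, m\}$, and $\{1, \dots, n\}$, respectively.
\end{definition*}

For instance, $\LL(1, 2, 2) = 2$ and $\LL(3, 5, 5) = \lcm(3, 4, 5) = 60$.

\begin{theorem}\label{main}
Let $h, d \geq 1$, and let $F = \sum_{n \geq 0} a(n) x^n \in \field\series{x}$ be a root of a nonzero polynomial $P \in \field[x, y]$ of height at most $h$ and degree at most $d$.
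Then the number of states in the minimal $q$-automaton for $a(n)_{n \geq 0}$ is at most
\[
	q^{h d} + q^{(h - 1)(d - 1)} \LL(h, d, d) + \floor{\log_q h} + 1.
\]
\end{theorem}

This contains \cite[Theorem~1]{RSY}, whose bound is larger by $\floor{\log_q \max(h, d)} + 2$.
That theorem assumes that $F$ is a nonzero \emph{Furstenberg series}, meaning that $F(0) = 0$ and $\frac{\partial P}{\partial y}(0, 0) \neq 0$; these assumptions force $h, d \geq 1$.
Example~\ref{equality} shows that equality can hold in Theorem~\ref{main}.
Bridy's bound, and with it \cite[Theorem~2]{RSY}, is a consequence.

\begin{theorem}\label{asymptotic}
Under the hypotheses of Theorem~\ref{main}, the minimal $q$-automaton for $a(n)_{n \geq 0}$ has at most $(1 + o(1)) q^{h d}$ states as $\max(q, h, d) \to \infty$.
\end{theorem}

Bridy also proved a finer bound involving the genus of $P$.
It is not proved in~\cite{RSY}, and we do not prove it here.

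The proof of Theorem~\ref{main} has two ingredients.
The first is a formula for the state reached after any $e \geq 1$ digits.
Let $N = q^e$.
A division by $(y - F)^N = y^N - F^N$ shows that this state is determined by an $(h + 1) \times d$ array of coefficients of $y^2 \frac{\partial P}{\partial y} P^{N - 1}$.
If some digit is nonzero, then one column of the array vanishes, which leaves $q^{h d}$ possibilities.
The second ingredient handles strings of $0$s.
Partial fractions show that, once $N > h$, three borders of the array depend only on how $\alpha \mapsto \alpha^N$ permutes the roots of three univariate polynomials.

Several of these ideas come from earlier work.
Strings of $0$s are counted separately in both \cite{Bridy} and~\cite{RSY}, and the division of a rectangle into three borders and an interior is taken from~\cite{RSY}.
Our formula for the states is a many-digit version of a formula of Bostan, Caruso, Christol, and Dumas~\cite[proof of Theorem~2.2]{BCCD}, who obtained it by commuting residues with section operators.
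Their formula is closely related to that of St\"ohr and Voloch~\cite{SV} for the Cartier operator on a plane curve, and Adamczewski, Bostan, and Caruso~\cite{ABC} extended it to several variables.
Without an analysis of strings of $0$s, it gives the weaker bound $q^{(h + 1) d} + 1$~\cite[Theorem~4.1]{ABC}.
Our partial fraction computation is the case of the projective line of a classical principle, also used by Bridy: the Cartier operator lowers the order of multiple poles and acts on residues through Frobenius.
For bounds modulo prime powers, see \cite{RY} and~\cite{Shvets}.

The simplification comes from computing states directly instead of following the orbit of a linear map one digit at a time.
The division takes the place of Furstenberg's diagonal theorem and the invariant subspaces in \cite[Section~3]{RSY}, and of the residue calculus in~\cite{BCCD, ABC}.
The partial fraction decomposition takes the place of all of \cite[Section~5]{RSY} and of \cite[Lemma~31]{RSY}.
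In particular, we need no reduction to square-free polynomials, no period lengths of recurrent sequences, and no tracking of degrees or multiplicities along an orbit.

Sections~\ref{section: states} and~\ref{section: rational} establish the two ingredients, and Section~\ref{section: kernel} contains the count.
Section~\ref{section: fixed} is not needed for the main theorems; there we observe that the same partial fractions prove the two conjectures at the end of~\cite{RSY}.

\section{A formula for the states}\label{section: states}

In this section we describe each state by a finite array of elements of $\field$.
Throughout the article, $N = q^e$ with $e \geq 0$.
We write $P_x$ and $P_y$ for the partial derivatives of $P$, and $[y^j] T$ for the coefficient of $y^j$ in $T$.
The letter $z$ stands for either $x$ or $y$.

\begin{definition*}
For $0 \leq r < N$, the \emph{Cartier operator} $\Car{N}{r}$ is the $\closure$-linear map on univariate Laurent series given by
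\[
	\Car{N}{r}\Big(\sum_n c(n) z^n\Big) = \sum_n c(N n + r) z^n.
\]
\end{definition*}

Comparing coefficients shows that
\begin{equation}\label{pull out}
	\Car{N}{r}\big(G(z) H(z^N)\big) = \Car{N}{r}(G) \, H(z).
\end{equation}
If the coefficients of $H$ lie in $\field$, then $H(z^N) = H^N$.

The \emph{$q$-kernel} of $F$ is the set
\[
	\ker_q F = \big\{\Car{N}{r}(F) : \text{$N$ is a power of $q$ and $0 \leq r < N$}\big\}.
\]
When finite, it is the set of states of an automaton for $a(n)_{n \geq 0}$: start at $F$, let the digit $s$ act by $\Car{q}{s}$, and output the constant term.
Indeed, a string of $e$ digits with value $r$ leads to $\Car{N}{r}(F)$, whose constant term is $a(r)$ regardless of leading $0$s.
So it suffices to bound $\size{\ker_q F}$.

\begin{notation*}
Let $F$, $P$, $h$, and $d$ be as in Theorem~\ref{main}.
For $N > 1$ and $0 \leq r < N$, write
\[
	T_N = y^2 P_y P^{N - 1} = \sum_{i, j} c_N(i, j) x^i y^j,
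\]
and let $M_{N, r}$ be the array with entries
\[
	M_{N, r}(i, j) = c_N(N i + r, N j) \qquad (0 \leq i \leq h, \ 1 \leq j \leq d).
\]
We picture $i$ as indexing columns and $j$ as indexing rows.
\end{notation*}

\begin{proposition}\label{state formula}
If $N > 1$ and $0 \leq r < N$, then
\[
	P_y(x, F) \, \Car{N}{r}(F) = \sum_{i = 0}^h \sum_{j = 1}^d M_{N, r}(i, j) \, x^i F^{j - 1}.
\]
\end{proposition}

\begin{proof}
In the polynomial ring $\field\series{x}[y]$, factor $P = (y - F) U$, and let $D = P_y(x, F) = U(x, F)$.
Then $y P_y U^{N - 1} \equiv F D^N \pmod{y - F}$.
Multiplying by $(y - F)^{N - 1}$ and using $(y - F)^N = y^N - F^N$, we get
\[
	T_N / y \equiv F D^N (y - F)^{N - 1} \pmod{y^N - F^N}.
\]
The right side has degree less than $N$ in $y$, so it is the remainder of $T_N / y$ on division by $y^N - F^N$.
This remainder is also obtained by replacing each $y^{N k + s}$, where $0 \leq s < N$, with $F^{N k} y^s$.
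Equating the coefficients of $y^{N - 1}$ gives
\[
	F D^N = \sum_{j \geq 1} \big([y^{N j}] T_N\big) F^{N (j - 1)}.
\]
Now apply $\Car{N}{r}$.
By Equation~\eqref{pull out},
\[
	D \, \Car{N}{r}(F) = \sum_{i \geq 0} \sum_{j \geq 1} c_N(N i + r, N j) \, x^i F^{j - 1}.
\]
Terms with $i > h$ or $j > d$ vanish, since $\deg_x T_N \leq N h$ and $\deg_y T_N \leq N d + 1$.
\end{proof}

\begin{example}\label{running}
Let $q = 2$ and $P = x y^2 + (x + 1) y + x$, so that $h = 1$ and $d = 2$.
This polynomial has a root $F$ with coefficients $0, 1, 1, 0, 0, 1, 1, 1, 1, 1, 1, 0, \dots$.
From $T_2 = (x^2 + x) y^4 + (x^2 + 1) y^3 + (x^2 + x) y^2$ we read off
\[
	(x + 1) \, \Car{2}{0}(F) = x + x F
	\qquad \text{and} \qquad
	(x + 1) \, \Car{2}{1}(F) = 1 + F.
\]
\end{example}

By Proposition~\ref{state formula}, the array $M_{N, r}$ determines the state $\Car{N}{r}(F)$ provided that $P_y(x, F) \neq 0$.
For a Furstenberg series this is automatic, because the constant term of $P_y(x, F)$ is $P_y(0, 0)$.
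For other series we use the following standard fact; compare~\cite[Section~2]{ABC}.

\begin{lemma}\label{simple root}
The polynomial $P$ in Theorem~\ref{main} can be chosen so that $P_y(x, F) \neq 0$.
\end{lemma}

\begin{proof}
Among the polynomials satisfying the hypothesis, choose $P$ with least total degree.
Suppose $P_y(x, F) = 0$.
Differentiating $P(x, F) = 0$ gives $P_x(x, F) = 0$ as well, so $P_x = P_y = 0$ by minimality.
Hence $P$ is a $p$th power, where $p$ is the characteristic of $\field$, and its $p$th root contradicts minimality.
\end{proof}

\section{Cartier operators on univariate rational functions}\label{section: rational}

We will see that three borders of $M_{N, 0}$ consist of coefficients of univariate polynomials of the form $\Car{N}{0}(S R^{N - 1})$.
The next proposition describes how such a polynomial varies with $N$.

\begin{proposition}\label{periodicity}
Let $R, S \in \field[z]$ with $R \neq 0$, and suppose that every pole of $S / R$ in $\closure \cup \{\infty\}$ has order at most $h$.
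Let $\ell \geq 1$ be a common multiple of the degrees of the irreducible factors of $R$.
Then, for $N = q^e > h$, the polynomial $\Car{N}{0}(S R^{N - 1})$ depends only on $e \bmod \ell$.
\end{proposition}

\begin{proof}
By Equation~\eqref{pull out}, this polynomial is $R \, \Car{N}{0}(S / R)$.
Partial fractions express $S / R$ as an $\closure$-linear combination of the functions
\[
	1, \qquad z^k, \qquad z^{-k}, \qquad \frac{1}{(1 - \alpha z)^k},
\]
where $1 \leq k \leq h$ and $1 / \alpha$ is a nonzero root of $R$.
Since $1 \leq k < N$, the operator $\Car{N}{0}$ fixes $1$, annihilates $z^{\pm k}$, and maps $(1 - \alpha z)^{N - k}$ to $1$.
Using Equation~\eqref{pull out} again, we find
\begin{equation}\label{pole}
	\Car{N}{0}\!\left(\frac{1}{(1 - \alpha z)^k}\right)
	= \Car{N}{0}\!\left(\frac{(1 - \alpha z)^{N - k}}{1 - \alpha^N z^N}\right)
	= \frac{1}{1 - \alpha^N z}.
\end{equation}
Each $\alpha$ belongs to $\F_{q^\ell}$, so $\alpha^N = \alpha^{q^e}$ depends only on $e \bmod \ell$.
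\end{proof}

\begin{example}
In Example~\ref{running} we have $[x^N] T_N = y^2 R^{N - 1}$ with $R = y^2 + y + 1$.
If $\omega \in \F_4$ is a root of $R$, then
\[
	\frac{y^2}{R} = 1 + \frac{\omega^2}{1 - \omega y} + \frac{\omega}{1 - \omega^2 y}.
\]
The operator $\Car{N}{0}$ preserves the two denominators when $e$ is even and exchanges them when $e$ is odd.
Accordingly, $\Car{N}{0}(y^2 R^{N - 1})$ alternates between $y^2$ and $y^2 + y$.
\end{example}

\section{Size of the kernel}\label{section: kernel}

It remains to count arrays.
We prove Theorem~\ref{main} in the following form, which is sufficient by Section~\ref{section: states}.

\begin{restatedmain}
Let $h, d \geq 1$, and let $F \in \field\series{x}$ be a root of a nonzero polynomial $P \in \field[x, y]$ of height at most $h$ and degree at most $d$.
Then
\[
	\size{\ker_q F} \leq q^{h d} + q^{(h - 1)(d - 1)} \LL(h, d, d) + \floor{\log_q h} + 1.
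\]
\end{restatedmain}

\begin{proof}
By Lemma~\ref{simple root} we may assume $P_y(x, F) \neq 0$.
By Proposition~\ref{state formula}, the array $M_{N, r}$ then determines $\Car{N}{r}(F)$ whenever $N > 1$.
We divide the pairs $(N, r)$ into three classes.

\emph{Pairs with $r \geq 1$.}
Here $N > 1$, and the column $i = h$ of $M_{N, r}$ is zero because $\deg_x T_N \leq N h$.
There are $h d$ other entries, so these pairs give at most $q^{h d}$ states.

\emph{Pairs with $r = 0$ and $N \leq h$.}
There are $\floor{\log_q h} + 1$ such pairs.

\emph{Pairs with $r = 0$ and $N > h$.}
Write $P = \sum_{i = 0}^h A_i(y) x^i = \sum_{j = 0}^d B_j(x) y^j$.
The columns $i = 0$ and $i = h$ and the row $j = d$ of $M_{N, 0}$ are read off by applying $\Car{N}{0}$ to
\begin{align*}
	[x^0] T_N &= y^2 A_0' \, A_0^{N - 1}, \\
	[x^{N h}] T_N &= y^2 A_h' \, A_h^{N - 1}, \\
	[y^{N d}] T_N &= -B_{d - 1} \, B_d^{N - 1}.
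\end{align*}
The first two identities are immediate.
For the third, multiply
\begin{align*}
	y^2 P_y &= d B_d y^{d + 1} + (d - 1) B_{d - 1} y^d + \cdots, \\
	P^{N - 1} &= B_d^{N - 1} y^{(N - 1) d} + (N - 1) B_{d - 1} B_d^{N - 2} y^{(N - 1) d - 1} + \cdots,
\end{align*}
and note that $d (N - 1) + (d - 1) = -1$ in $\field$.

Each of the three polynomials has the form $S R^{N - 1}$, where $R \in \{A_0, A_h, B_d\}$ and $S$ is independent of $N$.
If $R = 0$, then the corresponding border is zero.
Otherwise the poles of $S / R$, including $\infty$, have order at most $h$: the function $y^2 A_i' / A_i$ has only simple poles, and $B_{d - 1} / B_d$ is a quotient of polynomials of degree at most $h$.

Let $\ell$ be the lcm of the degrees of the irreducible factors of the nonconstant polynomials among $B_d$, $A_0$, and $A_h$, with $\ell = 1$ if there are none.
These polynomials have degrees at most $h$, $d$, and $d$, so $\ell \leq \LL(h, d, d)$.
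By Proposition~\ref{periodicity}, the residue $e \bmod \ell$ determines all three borders of $M_{N, 0}$.
The array has $(h - 1)(d - 1)$ other entries, so this class gives at most $q^{(h - 1)(d - 1)} \LL(h, d, d)$ states.

Adding the three counts proves the theorem.
\end{proof}

\begin{example}\label{equality}
For the series in Example~\ref{running}, the bound is $4 + 2 + 0 + 1 = 7$.
The following table lists the first four coefficients of seven states $\Car{N}{r}(F)$.
\[
	\begin{array}{c|ccccccc}
		(N, r) & (1, 0) & (2, 0) & (4, 0) & (2, 1) & (4, 1) & (4, 3) & (8, 4) \\
		\hline
		\text{coefficients} & 0110 & 0101 & 0010 & 1011 & 1111 & 0100 & 0000
	\end{array}
\]
These states are distinct, so the bound is attained.
\end{example}

For the asymptotic statement, a crude estimate of $\LL$ can be used in place of the theorem of Landau invoked in~\cite{RSY}.

\begin{restatedasymptotic}
Under the hypotheses of Theorem~\ref{main}, we have $\size{\ker_q F} \leq (1 + o(1)) q^{h d}$ as $\max(q, h, d) \to \infty$.
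\end{restatedasymptotic}

\begin{proof}
Let $n = h + 2 d$.
Discarding repeated parts, we see that $\LL(h, d, d)$ is the lcm of distinct positive integers whose sum is at most $n$.
There are at most $\sqrt{2 n}$ of them, so $\LL(h, d, d) \leq n^{\sqrt{2 n}}$.
Also $\floor{\log_q h} + 1 \leq h \leq n^{\sqrt{2 n}}$.
Since $h + d - 1 \geq n / 3 \geq 1$, Theorem~\ref{main} gives
\[
	\frac{\size{\ker_q F}}{q^{h d}} - 1
	\leq \frac{2 n^{\sqrt{2 n}}}{q^{h + d - 1}}
	\leq \frac{4}{q} \cdot \frac{n^{\sqrt{2 n}}}{2^{n / 3}}.
\]
The last factor tends to $0$ as $n \to \infty$, and in particular it is bounded.
Therefore the right side tends to $0$ as $\max(q, n) \to \infty$.
\end{proof}

\section{Fixed univariate polynomials}\label{section: fixed}

We close by deducing \cite[Conjectures~38 and~40]{RSY} from Equation~\eqref{pole}.
Let $R = c R_1^{e_1} \cdots R_k^{e_k} \in \field[z]$ be nonconstant, where $R_1, \dots, R_k$ are distinct monic irreducible polynomials.
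Following~\cite{RSY}, let $\lambda_0(S) = \Car{q}{0}(S R^{q - 1})$ and $\Delta(S) = (\deg S) S - z S'$.

\begin{proposition}
Let $S_i = R \, \Delta(R_i^{e_i}) / R_i^{e_i}$ for $1 \leq i \leq k$.
\begin{enumerate}
\item
If $R(0) \neq 0$ and $m \geq 1$, then the polynomials $S \in \field[z]$ with $\deg S \leq \deg R$ and $\lambda_0^m(S) = S$ form a space of dimension $1 + \sum_{i = 1}^k \gcd(m, \deg R_i)$.
\item
Each $S_i$ is fixed by $\lambda_0$.
If $R(0) \neq 0$ and no $e_i$ is divisible by the characteristic of $\field$, then $R, S_1, \dots, S_k$ are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Extending scalars to $\closure$ does not change the dimension of a fixed space.
By Equation~\eqref{pull out}, we have $\lambda_0^m(S) / R = \Car{q^m}{0}(S / R)$.
Let $\mathcal B$ consist of $1$ and the functions $1 / (1 - \alpha z)$ with $R(1 / \alpha) = 0$.
This set is linearly independent, and its elements have the form $S / R$ with $\deg S \leq \deg R$.
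By Equation~\eqref{pole}, the operator $\Car{q}{0}$ permutes $\mathcal B$.
Its cycles are $\{1\}$ and one cycle of length $\deg R_i$ for each $R_i \neq z$.

If $S / R$ is fixed by $\Car{q^m}{0}$, then it is fixed by $\Car{N}{0}$ for arbitrarily large $N$, so it lies in the span of $\mathcal B$ by the proof of Proposition~\ref{periodicity}.
The dimension in the first statement is therefore the number of cycles of $\Car{q^m}{0}$ on $\mathcal B$, which is $1 + \sum_{i = 1}^k \gcd(m, \deg R_i)$.

For the second statement, logarithmic differentiation gives
\[
	\frac{S_i}{R}
	= e_i \left(\deg R_i - \frac{z R_i'}{R_i}\right)
	= e_i \sum_{R_i(1 / \alpha) = 0} \frac{1}{1 - \alpha z}.
\]
The sum is empty if $R_i = z$ and otherwise runs over one cycle, so it is fixed by $\Car{q}{0}$.
Under the additional hypotheses, $1, S_1 / R, \dots, S_k / R$ are nonzero multiples of sums over different cycles, so they are linearly independent.
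\end{proof}

\end{document}
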